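\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Theorem 1.2}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathcal{K}}
\newcommand{\Kg}{\mathcal{K}^{\mathrm g}}
\newcommand{\rest}{\upharpoonright}
\newcommand{\tp}{\operatorname{ga-tp}}
\newcommand{\gaS}{\operatorname{ga-S}}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\LS}{LS}
\DeclareMathOperator{\EM}{EM}
\DeclareMathOperator{\av}{av}

\title[Eventual Solvability]{Eventual Solvability in Abstract Elementary Classes and Measurable Cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

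\begin{document}

\begin{abstract}
Shelah asked whether solvability, his version of superstability for abstract elementary classes, satisfies an analogue of the eventual categoricity conjecture. We show that it does if and only if there is a proper class of measurable cardinals. The equivalence holds level by level:

\begin{maintheorem}
For an infinite cardinal $\theta$, the following are equivalent.
\begin{enumerate}
\item There is a measurable cardinal above $\theta$.
\item There is a cardinal $\chi$ such that every AEC $\K$ with $\LS(\K)\leq\theta$ that is solvable in some $\lambda\geq\chi$ is solvable in every $\mu\geq\chi$.
\item Every AEC $\K$ with $\LS(\K)\leq\theta$ that is solvable in unboundedly many cardinals has a universal model in every sufficiently large cardinal.
\end{enumerate}
\end{maintheorem}

Amalgamation, joint embedding and tameness are not assumed.
\end{abstract}

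\maketitle

\section{Introduction}

An abstract elementary class (AEC) is \emph{solvable} in $\lambda$ if a single Ehrenfeucht--Mostowski blueprint produces a superlimit model from every linear order of size $\lambda$. Shelah \cite[Chapter IV]{Sh} proposed this as the right notion of superstability for AECs. For classes with arbitrarily large models it follows from categoricity in $\lambda$, and for first-order theories it characterizes superstability \cite[Corollary 5.3]{GV}. Shelah asked whether the solvability spectrum satisfies an analogue of his categoricity conjecture \cite[Question N.4.4]{Sh}, and he described this as the more profound of the two problems. A positive answer would take the following form.

\begin{conjecture}[Eventual solvability]\label{conj}
For every $\theta$ there is $\chi$ such that an AEC with L\"owenheim--Skolem number at most $\theta$ that is solvable in some $\lambda\geq\chi$ is solvable in every $\mu\geq\chi$.
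\end{conjecture}

The earlier results that we know of assume amalgamation and no maximal models. Under these hypotheses, Grossberg and Vasey \cite[Theorem 5.4]{GV} proved the conjecture for tame classes, and Vasey \cite[Corollary 5.1]{Vas} removed tameness by proving a downward transfer. A recent preprint of OpenAI \cite{OAI} proves the eventual \emph{categoricity} conjecture for all AECs in ZFC, so one might expect Conjecture \ref{conj} to be a theorem of ZFC as well. We show that it is a large cardinal axiom.

\begin{theorem}\label{main}
For an infinite cardinal $\theta$, the following are equivalent.
\begin{enumerate}
\item There is a measurable cardinal above $\theta$.
\item There is a cardinal $\chi$ such that every AEC $\K$ with $\LS(\K)\leq\theta$ that is solvable in some $\lambda\geq\chi$ is solvable in every $\mu\geq\chi$.
\item Every AEC $\K$ with $\LS(\K)\leq\theta$ that is solvable in unboundedly many cardinals has a universal model in every sufficiently large cardinal.
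\end{enumerate}
\end{theorem}

Thus Conjecture \ref{conj} is equivalent to the existence of a proper class of measurable cardinals. In particular it fails in $L$, already for $\theta=\aleph_0$. The theorem combines a transfer with an example, both proved in ZFC.

\begin{theorem}\label{down}
Let $\K$ be an AEC and let $\LS(\K)\leq\theta<\kappa<\lambda$, with $\kappa$ measurable. If $\K$ is $(\lambda,\theta)$-solvable, then $\K$ is $(\mu,\theta)$-solvable whenever $\kappa<\mu<\lambda$.
\end{theorem}

\begin{theorem}\label{example}
For every infinite $\theta$ there is an AEC $\K$ with $\LS(\K)=\theta$ such that
\begin{enumerate}
\item $\K$ is solvable in every strong limit cardinal above $\theta$; and
\item if $\rho\geq\theta$ and no cardinal in $(\theta,\rho]$ is measurable, then $\K$ has no universal model of size $2^\rho$.
\end{enumerate}
\end{theorem}

The example also bears on Shelah's question about the cardinals in which an AEC has a superlimit model \cite[Question N.4.5]{Sh}. If there are no measurable cardinals, this class of cardinals can be unbounded without containing a tail.

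We now place the arguments among earlier work. The main step in Theorem \ref{down} is to show that a union of saturated models is saturated. For this we take from Boney and VanDieren \cite{BV} the idea of asking for continuity of a reduced tower only at an ordinal of large cofinality. We build a tower of ultrafilter averages inside one model of the chain, put the domain of a given type on top of it, and use continuity at that single level to push the domain down into the tower. In the superstable case, continuity of reduced towers is due to VanDieren \cite{Va1}. Closure of saturation under unions is also known once amalgamation is available \cite{Va2,Vas}; the ultrafilter allows a short direct proof.

Towers need amalgamation. Kolman and Shelah \cite{KS} derived amalgamation from categoricity above a measurable, and Section \ref{nice-sec} follows their method of nice extensions. Their conclusion is false for solvable classes (Remark \ref{noap}). The new point is that it holds in a subclass which is closed under unions and contains all large Ehrenfeucht--Mostowski models.

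The example uses the same obstruction as the maximal models of Baldwin and Shelah \cite{BS}: below the first measurable, countably complete ultrafilters are principal. Boney and Souldatos \cite{BoSo} constructed an AEC in which joint embedding both holds and fails cofinally often below the first measurable. We need in addition a universal model simple enough to be a superlimit.

Section \ref{back-sec} collects definitions and quoted results. Section \ref{nice-sec} finds the subclass with amalgamation, and Section \ref{tower-sec} applies towers to prove Theorem \ref{down}. Section \ref{ex-sec}, which can be read independently, proves Theorem \ref{example}. Section \ref{final-sec} deduces Theorem \ref{main}.

\section{Background}\label{back-sec}

Galois types, saturation, splitting and blueprints are treated in \cite{Ba}. We write $\leq$ for the strong substructure relation, and all embeddings are strong. For $M\leq N$ of the same size, $N$ is \emph{universal over} $M$ if every extension of $M$ of that size embeds into $N$ over $M$. A \emph{$(\nu,\delta)$-limit model over $M_0$} is the union of an increasing continuous chain $\langle M_i\mid i<\delta\rangle$ in $\K_\nu$, where $\delta<\nu^+$ is a limit ordinal and each $M_{i+1}$ is universal over $M_i$.

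A \emph{$\theta$-blueprint for $\K$} is an Ehrenfeucht--Mostowski blueprint $\Phi$, proper for linear orders and in a vocabulary of size at most $\theta$, such that the reducts $\EM_\tau(I,\Phi)$ to the vocabulary $\tau$ of $\K$ belong to $\K$, and $I\subseteq J$ implies $\EM_\tau(I,\Phi)\leq\EM_\tau(J,\Phi)$.

\begin{definition}[{\cite[Chapter IV]{Sh}; see \cite[Definition 3.1]{Vas}}]
Let $\LS(\K)\leq\theta\leq\lambda$.
\begin{enumerate}
\item $M\in\K_\lambda$ is \emph{universal} if every model in $\K_\lambda$ embeds into it. It is \emph{superlimit} if it is universal, has a proper extension, and is isomorphic to the union of any increasing chain of copies of $M$ of length less than $\lambda^+$.
\item $\K$ is \emph{$(\lambda,\theta)$-solvable} if there is a $\theta$-blueprint $\Phi$ for $\K$ such that $\EM_\tau(I,\Phi)$ is superlimit whenever $|I|=\lambda$. It is \emph{solvable in $\lambda$} if it is $(\lambda,\LS(\K))$-solvable.
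\item \emph{Semisolvability} is defined in the same way, with universal in place of superlimit.
\end{enumerate}
\end{definition}

There is at most one superlimit model of a given size, up to isomorphism. The hypotheses of Theorem \ref{down} will be in force in Fact \ref{ultra} and throughout Sections \ref{nice-sec} and \ref{tower-sec}.

\begin{assumption}\label{assm}\mbox{}
\begin{enumerate}
\item $\K$ is an AEC and $\LS(\K)\leq\theta<\kappa<\lambda$.
\item $U$ is a $\kappa$-complete nonprincipal ultrafilter on $\kappa$.
\item $\Phi$ witnesses that $\K$ is $(\lambda,\theta)$-solvable.
\end{enumerate}
We write $E(I)$ for $\EM_\tau(I,\Phi)$, and call any copy of some $E(I)$ an \emph{EM model}. Unless another size is specified, a superlimit has size $\lambda$.
\end{assumption}

We next recall iterated ultrapowers. For a finite linear order $s=\{t_1<\dots<t_n\}$, define a $\kappa$-complete ultrafilter $U^s$ on $\kappa^s$ by
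\[
Z\in U^s\iff(\forall^U\zeta_{t_n})\cdots(\forall^U\zeta_{t_1})\ \bar\zeta\in Z,
\]
where $\forall^U$ means ``for $U$-almost all.'' With this convention, $t<t'$ implies $\zeta_t>\zeta_{t'}$ almost everywhere. For a structure $M$ and a linear order $J$, let $M^{[J]}$ be the direct limit, along the coordinate projections, of the ultrapowers $M^{\kappa^s}/U^s$ for finite $s\subseteq J$. Its elements are the classes $[f]$ of functions $f:\kappa^s\to M$. We identify $M$ with $M^{[\emptyset]}$, and regard $M^{[J]}$ as a substructure of $N^{[L]}$ when $M\subseteq N$ and $J\subseteq L$. The following is standard; compare \cite[\S1]{KS} and \cite{Bo}.

\begin{fact}\label{ultra}
Let $M,N\in\K$ and let $I,J,L$ be linear orders.
\begin{enumerate}
\item $M^{[J]}\in\K$. If $M\leq N$ and $J\subseteq L$, then $M^{[J]}\leq N^{[L]}$.
\item $(M^{[J]})^{[L]}$ is isomorphic over $M^{[L]}$ to $M^{[J^{[L]}+L]}$.
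\item $E(I)^{[J]}$ is isomorphic over $E(I)$ to $E(I^{[J]})$.
\item If a structure $A$ has at least $\kappa$ elements, then $A^{[J]}$ has at least $|J|$ elements.
\end{enumerate}
\end{fact}

\begin{proof}
For (1), expand $M\leq N$ according to Shelah's presentation theorem. A $\kappa$-complete ultrapower preserves omission of types of size at most $\theta$. This gives (1) for finite orders, and the general case follows by directed unions.

For (2), represent an element of $(M^{[J]})^{[L]}$ as $\bar\eta\mapsto[f_{\bar\eta}]$, where $\bar\eta\in\kappa^r$ for a finite $r\subseteq L$, and $f_{\bar\eta}:\kappa^{s_{\bar\eta}}\to M$. By countable completeness we may assume that all $s_{\bar\eta}$ have the same size $n$. Their increasing enumerations define $t_1<\dots<t_n$ in $J^{[L]}$. Send the element to the class of $(\bar\zeta,\bar\eta)\mapsto f_{\bar\eta}(\bar\zeta)$, on the coordinates $\{t_1,\dots,t_n\}\cup r$. Finitely many elements can be represented with the same $r$ and the same $s_{\bar\eta}$. An atomic formula then holds of them, or of their images, exactly when it holds for almost all $\bar\eta$ and then almost all $\bar\zeta$. So the map is a well-defined embedding, and it is plainly onto.

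For (3), by $\theta^+$-completeness a function into $E(I)$ is almost everywhere one fixed term applied to finitely many functions into $I$. For (4), if $e:\kappa\to A$ is injective, the functions $\bar\zeta\mapsto e(\zeta_t)$ for $t\in J$ have distinct classes.
\end{proof}

The remaining facts concern an arbitrary AEC $\K'$. It is \emph{$\mu$-superstable} if $\mu\geq\LS(\K')$, the class $\K'_\mu$ is nonempty and has amalgamation, joint embedding and no maximal models, $\K'$ is stable in $\mu$, and every type over a $(\mu,\delta)$-limit model does not $\mu$-split over some member of any given witnessing chain. We use \emph{$\mu$-symmetry} \cite{Va1} only as the link between Facts \ref{ss} and \ref{towers}.

\begin{fact}[{\cite{ShVi}; \cite[Fact 4.4 and Corollary 4.8]{Vas}}]\label{ss}
Suppose that $\K'$ is semisolvable in $\lambda>\LS(\K')$, and that $\K'_{<\lambda}$ has amalgamation and no maximal models. Then $\K'$ is $\mu$-superstable and has $\mu$-symmetry for every $\mu\in[\LS(\K'),\lambda)$.
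\end{fact}

\begin{fact}[{\cite[Theorem 12.7]{Ba}}]\label{uq}
Suppose that $\K'_\mu$ has amalgamation, $B\leq A\leq A'$ are in $\K'_\mu$, and $A$ is universal over $B$. Two types over $A'$ that agree on $A$ and do not $\mu$-split over $B$ are equal.
\end{fact}

A \emph{tower} of length $\gamma<\mu^+$ in $\K'_\mu$ is an increasing, not necessarily continuous, sequence $\langle A_\alpha\mid\alpha<\gamma\rangle$ of limit models, together with elements $c_\alpha\in A_{\alpha+1}\setminus A_\alpha$ and models $B_\alpha\in\K'_\mu$ for $\alpha+1<\gamma$. We require that $A_\alpha$ is universal over $B_\alpha$ and that $\tp(c_\alpha/A_\alpha)$ does not $\mu$-split over $B_\alpha$. An \emph{extension} is a tower $(\bar A',\bar c,\bar B)$ in which each $A'_\alpha$ is equal to or universal over $A_\alpha$. The tower is \emph{reduced} if $A'_\alpha\cap\bigcup_{\beta<\gamma}A_\beta=A_\alpha$ for every extension and every $\alpha$.

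\begin{fact}[{\cite[Fact 4.2 and Theorem 4.5]{BV}; see also \cite{ShVi,Va1}}]\label{towers}
Suppose that $\K'$ is $\mu$-superstable and has $\mu$-symmetry. Every tower in $\K'_\mu$ has a reduced extension. A reduced tower of length $\gamma$ satisfies $A_\delta=\bigcup_{\alpha<\delta}A_\alpha$ for every infinite regular $\delta<\gamma$.
\end{fact}

\section{Nice Extensions}\label{nice-sec}

In this section we find a subclass of $\K$ to which Fact \ref{ss} applies. The first and third notions below come from \cite{KS}, where closed models are also called nice.

\begin{definition}\mbox{}
\begin{enumerate}
\item An extension $M\leq N$ is \emph{nice} if $N$ embeds over $M$ into some $M^{[J]}$.
\item $M$ is \emph{good} if $\kappa\leq\|M\|\leq\lambda$ and some nice extension of $M$ is an EM model.
\item $M$ is \emph{closed} if $\kappa\leq\|M\|<\lambda$ and every extension of $M$ of size $\|M\|$ is nice.
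\end{enumerate}
\end{definition}

\begin{lemma}\label{basic}\mbox{}
\begin{enumerate}
\item Let $M\leq N\leq P$. If $M\leq P$ is nice, so is $M\leq N$. If $M\leq N$ and $N\leq P$ are nice, so is $M\leq P$.
\item A nice extension of $M$ can be amalgamated over $M$ with any extension of $M$.
\item If $\kappa\leq\|M\|\leq\lambda$, then $M$ extends to a superlimit, and to an EM model of size $\|M\|$. In particular, closed models are good.
\item Let $M\leq N$ be nice and $\|M\|\geq\kappa$. If $N$ is good, so is $M$. If $N$ is closed, so is $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first part of (1) is trivial. For the second, compose $P\to N^{[L]}\to(M^{[J]})^{[L]}$ and use Fact \ref{ultra}(2). For (2), if $N$ embeds over $M$ into $M^{[J]}$ and $M\leq P$, then $P^{[J]}$ is an amalgam. For (3), $M$ has an extension of size $\lambda$ inside $M^{[\lambda]}$. This embeds into $E(\lambda)$, and the image of $M$ lies in $E(I)$ for some $I\subseteq\lambda$ of size $\|M\|$.

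The first part of (4) follows from (1). Suppose that $N$ is closed, and let $P\geq M$ have size $\|M\|$. By (2), $P$ embeds over $M$ into some $Q\geq N$ of size $\|N\|$. Then $N\leq Q$ is nice, so by (1) $M\leq Q$ and $M\leq P$ are nice.
\end{proof}

We choose a presentation of the superlimit with many nice submodels. For $X\subseteq\lambda$, let $I_X=(X\cup\{\lambda\})\times\kappa$, where $(x,\xi)<(y,\eta)$ if $x<y$, or if $x=y$ and $\xi>\eta$. Put $S_X=E(I_X)$. Then $\|S_X\|=|X|+\kappa$, and $S_\lambda$ is superlimit.

\begin{lemma}\label{blocks}
$S_X\leq S_\lambda$ is nice for every $X\subseteq\lambda$.
\end{lemma}

\begin{proof}
Let $J=I_\lambda$. By Fact \ref{ultra}(3), it suffices to embed $I_\lambda$ into $I_X^{[J]}$ over $I_X$. For $t=(y,\xi)\notin I_X$, let $y^*$ be the least member of $X\cup\{\lambda\}$ above $y$, and send $t$ to the class of $\bar\zeta\mapsto(y^*,\zeta_t)$. This class lies below $\{y^*\}\times\kappa$ and above all earlier blocks of $I_X$, so it fills the same cut as $t$. If $t<t'$ fill the same cut, their images are in the right order because $\zeta_t>\zeta_{t'}$ almost everywhere.
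\end{proof}

The next lemma is where solvability replaces categoricity.

\begin{lemma}\label{chains}
Let $M$ be the union of an increasing chain $\langle M_i\mid i<\delta\rangle$ of good models, where $0<\delta<\lambda^+$. Then some nice extension of $M$ is superlimit. In particular, $M$ is good.
\end{lemma}

\begin{proof}
We choose increasing sequences of linear orders $J_i$ and superlimits $T_i$ with $M_i\leq T_i\leq M_i^{[J_i]}$. At stage $i$, take a linear order $L\supseteq\bigcup_{j<i}J_j$ with $|L|\geq\lambda$. Since $M_i$ is good, we have $M_i\leq E(I)\leq M_i^{[H]}$ for some $I$ and $H$, after renaming elements. Necessarily $|I|\geq\kappa$. Set $J_i=H^{[L]}+L$. By Fact \ref{ultra}, again after renaming,
\[
M_i^{[L]}\leq E(I^{[L]})\leq M_i^{[J_i]}\qquad\text{and}\qquad|I^{[L]}|\geq\lambda .
\]
The set $M_i\cup\bigcup_{j<i}T_j$ lies in $M_i^{[L]}$ and has size at most $\lambda$. So it lies in $E(I')$ for some $I'\subseteq I^{[L]}$ of size $\lambda$. Let $T_i=E(I')$. The required inclusions are strong by coherence.

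Now $T=\bigcup_iT_i$ is superlimit, and $M\leq T\leq M^{[J]}$ for $J=\bigcup_iJ_i$.
\end{proof}

\begin{lemma}\label{reflect}
Let $M$ be good. There is $h:[M]^{<\omega}\to[M]^{\leq\kappa}$ such that $N\leq M$ is nice whenever $h(u)\subseteq N$ for all finite $u\subseteq N$. Hence, for $\kappa\leq\nu\leq\|M\|$, every subset of $M$ of size at most $\nu$ lies in some $N$ of size $\nu$ with $N\leq M$ nice.
\end{lemma}

\begin{proof}
By Lemma \ref{chains} we may assume that $M\leq S_\lambda\leq M^{[J]}$. For $a\in M$ choose a finite $X_a\subseteq\lambda$ with $a\in S_{X_a}$, and for $u\subseteq M$ put $X_u=\bigcup_{a\in u}X_a$. If $u$ is finite, $S_{X_u}$ has size $\kappa$. Choose a function representing each of its elements in $M^{[J]}$, and let $h(u)$ be the union of their ranges.

For $N$ as in the statement, $N\subseteq S_{X_N}\subseteq N^{[J]}$, and these inclusions are strong by coherence. So $N\leq S_{X_N}$ is nice. By Lemmas \ref{blocks} and \ref{basic}(1), so are $N\leq S_\lambda$ and $N\leq M$.
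\end{proof}

\begin{lemma}\label{limits}
Let $\kappa\leq\nu<\lambda$.
\begin{enumerate}
\item Every model of size $\nu$ has a closed extension of size $\nu$.
\item Every closed model of size $\nu$ has a closed extension that is universal over it.
\item Every $(\nu,\delta)$-limit model over a closed model is closed.
\end{enumerate}
\end{lemma}

\begin{proof}
For a closed $M\in\K_\nu$, consider the pairs $(P,a)$ where $P\geq M$ is closed of size $\nu$ and $a\in P$. Call $(P,a)$ and $(Q,b)$ \emph{equivalent} if some amalgam of $P$ and $Q$ over $M$ identifies $a$ with $b$. This relation is transitive, because closed models are amalgamation bases in $\K_\nu$ by Lemma \ref{basic}(2).

\medskip\noindent{\bf Claim:} There are at most $\nu$ equivalence classes over $M$.

\smallskip
Take pairs $(P_i,a_i)$ for $i<\nu^+$. Each $P_i$ is nice over $M$, so all of them embed over $M$ into a single $M^{[J]}$. By Lemma \ref{basic}(3) we may therefore assume that every $P_i\leq S_\lambda$. Choose $X$ of size at most $\nu$ with $M\leq S_X$, and finite sets $u_i$ with $a_i\in S_{X\cup u_i}$. As $X$ is well-ordered, finite subsets of $\lambda$ have at most $\nu$ order types over $X$. Also each $S_{X\cup u_i}$ has size $\nu$. So for some $i\neq j$ there is an isomorphism $S_{X\cup u_i}\cong S_{X\cup u_j}$ over $S_X$ sending $a_i$ to $a_j$. By Lemmas \ref{blocks} and \ref{basic}(2), it extends to an embedding of $S_\lambda$ into an extension of $S_\lambda$. Thus $(P_i,a_i)$ and $(P_j,a_j)$ are equivalent, which proves the claim.

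\medskip
Given a good $N_0\in\K_\nu$, build an increasing continuous chain $\langle N_i\mid i<\nu^+\rangle$ in $\K_\nu$, with each $N_{i+1}$ an EM model, as follows.
\begin{itemize}
\item If $N_i$ is not closed, then $N_i\leq N_{i+1}$ is not nice.
\item If $N_i$ is closed, then $N_{i+1}$ contains a copy over $N_i$ of a representative of each equivalence class over $N_i$.
\end{itemize}
This is possible by the claim and Lemma \ref{basic}. By Lemma \ref{chains}, all $N_i$ and their union are good. By Lemma \ref{reflect}, there is a club of $i$ for which $N_i\leq N_{i+1}$ is nice, and for these $i$ the model $N_i$ is closed. Together with Lemma \ref{basic}(3), this proves (1).

Now suppose that $N_0$ is closed. Add $0$ to the club, and enumerate the corresponding models as $\langle N'_k\mid k<\nu^+\rangle$. This is a continuous chain of closed models, and every class over $N'_k$ has a member of the form $(N'_{k+1},a)$.

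We check that $N'_\nu$ is universal over $N'_0$. Given $P_0\geq N'_0$ of size $\nu$, build increasing continuous sequences of models $P_k\in\K_\nu$ and embeddings $g_k:N'_k\to P_k$ for $k\leq\nu$, starting with the inclusion. At step $k$ we are handed some $b\in P_k$. Take a closed $P\geq P_k$ of size $\nu$. If we identify $N'_k$ with its image, $(P,b)$ is equivalent to some $(N'_{k+1},a)$. This gives $P_{k+1}\geq P$ and $g_{k+1}\supseteq g_k$ with $g_{k+1}(a)=b$. By bookkeeping, every element of $P_\nu$ is handled at some step. So $g_\nu$ is onto, and $g_\nu^{-1}\rest P_0$ is the required embedding.

The same argument applies starting from any $N'_k$. Hence $M_i=N'_{\nu\cdot i}$ defines a continuous chain of closed models with each $M_{i+1}$ universal over $M_i$. This proves (2). Finally, any $(\nu,\delta)$-limit model over $N_0$ is isomorphic to $M_\delta$ by the usual back-and-forth along two witnessing chains, which uses only universality. This proves (3).
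\end{proof}

\begin{lemma}\label{filtration}
The superlimit is the union of an increasing continuous chain $\langle A_\alpha\mid\alpha<\lambda\rangle$ of models of size less than $\lambda$ such that, for every $\alpha$,
\begin{enumerate}
\item $A_{\alpha+1}$ is closed; and
\item if $N\leq A_\alpha$ is closed, every extension of $N$ of size $\|N\|$ embeds into $A_{\alpha+1}$ over $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
We build the $A_\alpha$, with $\kappa\leq\|A_\alpha\|\leq\kappa+|\alpha|$, together with an increasing continuous chain of superlimits $T_\alpha\geq A_\alpha$. At step $\alpha$ we are handed some $b\in T_\alpha$. By Lemma \ref{reflect}, choose a nice $B\leq T_\alpha$ of size $\|A_\alpha\|$ containing $A_\alpha$ and $b$. By Lemma \ref{limits}, choose a closed $B'\geq B$ of the same size, and a closed $A_{\alpha+1}$ universal over $B'$. By Lemma \ref{basic}(2) and (3), after moving $B'$ and $A_{\alpha+1}$ over $B$, there is a superlimit $T_{\alpha+1}$ extending both $T_\alpha$ and $A_{\alpha+1}$. Clause (2) holds because the given extension of $N$ can be amalgamated with $B'$. By bookkeeping, $\bigcup_\alpha A_\alpha=\bigcup_\alpha T_\alpha$, and this model is superlimit.
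\end{proof}

\begin{theorem}\label{closed}
Every good model of size less than $\lambda$ is closed.
\end{theorem}

\begin{proof}
Let $M$ be good of size $\nu<\lambda$. Take a nice superlimit extension $T$ of $M$, and write $T=\bigcup_\alpha A_\alpha$ as in Lemma \ref{filtration}. By Lemma \ref{basic}(1) and (4), it suffices to find a closed $N$ with $M\leq N\leq T$.

Call a subset of $T$ \emph{bounded} if it lies in some $A_\alpha$. If $M$ is bounded, some $A_{\alpha+1}$ will do. Otherwise $\sigma=\cf\lambda$ is at most $\nu$, and $M$ is a union of bounded sets $Z_i$ for $i<\sigma$. By Lemmas \ref{reflect} and \ref{basic}(4), applied in a large enough $A_{\alpha+1}$, every bounded set of size at most $\nu$ lies in a bounded closed submodel of size $\nu$.

We build an increasing continuous chain $\langle N_i\mid i<\sigma\rangle$ of bounded closed submodels of size $\nu$, such that $N_{i+1}$ contains $Z_i$ and is universal over $N_i$. At a successor step, Lemmas \ref{limits}(2) and \ref{filtration}(2) give a bounded universal extension of $N_i$, which we enlarge as just described. At a limit step $i<\sigma$, the union is bounded because $i<\cf\lambda$, and it is closed by Lemma \ref{limits}(3). By the same lemma, $N=\bigcup_{i<\sigma}N_i$ is closed.
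\end{proof}

\begin{definition}
$\Kg$ is the class of $M\in\K$ in which every subset of size at most $\kappa$ lies in a good $N\leq M$ of size $\kappa$. It is ordered as in $\K$.
\end{definition}

\begin{corollary}\label{class}
$\Kg$ is an AEC with $\LS(\Kg)=\kappa$, and it contains $E(I)$ whenever $|I|\geq\kappa$. Its members of size at most $\lambda$ are exactly the good models. The class $\Kg_{<\lambda}$ has amalgamation, and $\Kg$ is $\mu$-superstable with $\mu$-symmetry for every $\mu\in[\kappa,\lambda)$.
\end{corollary}

\begin{proof}
Let $\langle M_i\mid i<\delta\rangle$ be a chain in $\Kg$ with $\delta$ regular, and let $Z$ be a subset of its union of size at most $\kappa$. If $\delta>\kappa$, then $Z$ lies in some $M_i$. Otherwise choose increasing good $N_i\leq M_i$ of size $\kappa$ containing $Z\cap M_i$; their union is good by Lemma \ref{chains}. So $\Kg$ is closed under unions of chains, and hence under directed unions. If $Z\subseteq M\in\Kg$, a directed system of good submodels of size $\kappa$, indexed by the finite subsets of $Z$, witnesses the L\"owenheim--Skolem axiom. The other axioms are inherited from $\K$.

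EM models of size $\kappa$ are good, so $E(I)\in\Kg$ when $|I|\geq\kappa$. Good models are in $\Kg$ by Lemmas \ref{reflect} and \ref{basic}(4). The converse, for models of size at most $\lambda$, follows from Lemma \ref{chains} by induction on the size.

Let $\kappa\leq\nu<\lambda$. By Theorem \ref{closed}, any span in $\Kg_\nu$ has an amalgam in $\K_\nu$, and this extends to an EM model of size $\nu$. So $\Kg$ has amalgamation in each such $\nu$, which gives amalgamation in $\Kg_{<\lambda}$ by the standard induction on resolutions. There are no maximal models in $\Kg_{<\lambda}$, by Lemma \ref{basic}(3). The assignment $I\mapsto E(\kappa+I)$ is given by a $\kappa$-blueprint, which shows that $\Kg$ is semisolvable in $\lambda$. Now apply Fact \ref{ss}.
\end{proof}

\section{Towers of Averages}\label{tower-sec}

Submodels, types, limit models and saturation now refer to $\Kg$. Let $A\in\Kg_{<\lambda}$ and $f:\kappa^n\to A$. Choose an EM model $E\geq A$ of size $\|A\|$. By Fact \ref{ultra}(3), $E^{[n]}\in\Kg$, so we can define the \emph{average}
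\[
\av(f/A)=\tp([f]/A;E^{[n]}).
\]
Two choices of $E$ embed over $A$ into a third, and the induced maps of ultrapowers fix $[f]$. So the average does not depend on $E$.

\begin{lemma}\label{av}\mbox{}
\begin{enumerate}
\item If $B\leq A$ contains the range of $f$, then $\av(f/A)\rest B=\av(f/B)$. If also $\|A\|=\|B\|=\mu$, then $\av(f/A)$ does not $\mu$-split over $B$.
\item $\av(f/A)$ is algebraic if and only if $f$ is constant almost everywhere.
\item Every $p\in\gaS(A)$ is $\av(f/A)$ for some $n$ and some $f:\kappa^n\to A$.
\end{enumerate}
\end{lemma}

\begin{proof}
The statement about restrictions and clause (2) follow from the definition. If $B\leq A_1,A_2\leq A$ and $g:A_1\cong A_2$ fixes $B$, then $g(\av(f/A_1))=\av(g\circ f/A_2)=\av(f/A_2)$. This gives non-splitting. For (3), write $p=\tp(b/A;P)$ with $\|P\|=\|A\|$. By Theorem \ref{closed}, we may assume that $P\leq A^{[J]}\leq E^{[J]}$. Then $b=[f]$ for a function $f$ into $A$.
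\end{proof}

Recall that, by amalgamation, a $\nu^+$-saturated model embeds, over any of its submodels of size $\nu$, every extension of that submodel of size $\nu$.

\begin{theorem}\label{union}
Let $\kappa\leq\nu$ and $\mu=\nu^+<\lambda$. The union of an increasing chain of $\mu$-saturated models in $\Kg$ is $\mu$-saturated.
\end{theorem}

\begin{proof}
Let $M=\bigcup_{i<\delta}M_i$ be such a union. We may assume that $\delta$ is an infinite regular cardinal and that $\delta\leq\nu$. Let $N\leq M$ have size $\nu$, and let $p\in\gaS(N)$. By enlarging $N$ and extending $p$, we may assume that $N$ is the union of an increasing continuous chain of models $N_i\leq M_i$ of size $\nu$, for $i<\delta$, with $N_{i+1}$ universal over $N_i$. We may also assume that $p$ is not algebraic.

\medskip\noindent{\bf Claim:} There are $j<\delta$ and $f:\kappa^n\to N_j$ with $p=\av(f/N)$.

\smallskip
By $\nu$-superstability, $p$ does not $\nu$-split over some $N_i$. Inside $N_{i+1}$ find a $(\nu,\omega)$-limit model $Q=\bigcup_{m<\omega}Q_m$ over $Q_0=N_i$. By Lemma \ref{av}(3), $p\rest Q=\av(f/Q)$ for some $f$. By countable completeness we can change $f$ on a null set so that its range lies in one $Q_m$. Then $p$ and $\av(f/N)$ agree on $Q_{m+1}$, and neither $\nu$-splits over $Q_m$. They are equal by Fact \ref{uq}, so the claim holds with $j=i+1$.

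\medskip
We now build a tower inside $M_j$. Using a chain of $\mu$ universal extensions of size $\nu$, find a saturated $M'\leq M_j$ of size $\mu$ containing $N_j$. Since $\mu$ is regular, a $(\mu,\mu)$-limit model is saturated, and hence isomorphic to $M'$. So $M'$ is the union of a chain $\langle A_\alpha\mid\alpha<\mu\rangle$ of limit models of size $\mu$, with $A_{\alpha+1}$ universal over $A_\alpha$. After discarding an initial segment, we have a model $B$ of size $\mu$ such that $N_j\leq B$ and $A_0$ is universal over $B$.

Choose $c_\alpha\in A_{\alpha+1}$ realizing $\av(f/A_\alpha)$. For the top level, take $M''\leq M$ of size $\mu$ containing $M'\cup N$, and let $A_\mu$ be a limit model extending $M''$. By Lemma \ref{av}(1) and (2), the models $\langle A_\alpha\mid\alpha\leq\mu\rangle$, the elements $c_\alpha$ and the constant sequence $B$ form a tower of length $\mu+1$.

By Fact \ref{towers}, this tower has a reduced extension $\langle A'_\alpha\mid\alpha\leq\mu\rangle$, and the extension is continuous at $\mu$. Since $N\leq A'_\mu$ and $\|N\|<\mu$, there is $\alpha<\mu$ with $N\leq A'_\alpha$. The types $\tp(c_\alpha/A'_\alpha)$ and $\av(f/A'_\alpha)$ agree on $A_\alpha$ and do not $\mu$-split over $B$. So they are equal by Fact \ref{uq}. Restricting to $N$, and using $M''\leq A'_\mu$, we get
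\[
\tp(c_\alpha/N;M'')=\av(f/N)=p.
\]
Thus $p$ is realized in $M$.
\end{proof}

\begin{corollary}\label{sat}
If $\kappa\leq\nu$ and $\nu^+<\lambda$, then the superlimit of size $\lambda$ is $\nu^+$-saturated.
\end{corollary}

\begin{proof}
Take the chain $\langle A_\alpha\mid\alpha<\lambda\rangle$ of Lemma \ref{filtration}. If $\cf\alpha=\nu^+$, then $A_\alpha$ is good by Lemma \ref{chains}, and it is $\nu^+$-saturated by Theorem \ref{closed} and Lemma \ref{filtration}(2). Such $\alpha$ are cofinal in $\lambda$, so Theorem \ref{union} applies.
\end{proof}

As in \cite[Corollary 5.1]{Vas}, it remains to generate the saturated models by a blueprint. The blueprint must have size $\theta$, although $\LS(\Kg)=\kappa$.

\begin{proof}[Proof of Theorem \ref{down}]
Order $I\times\omega$ lexicographically. The assignment $I\mapsto E(I\times\omega)$ is given by a $\theta$-blueprint for $\K$: take $I\times\{0\}$ as the skeleton, and add function symbols sending $(t,0)$ to $(t,n)$.

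Let $\kappa<\mu<\lambda$ and $|I|=\mu$. We first show that $M=E(I\times\omega)$ is saturated. Let $p$ be a type over a submodel of size $\nu<\mu$. That submodel lies in $E(I_0\times\omega)$ for some $I_0\subseteq I$ of size $\nu$. Pick $t\in I\setminus I_0$, and let
\[
I'=(I_0\times\omega)\cup(\{t\}\times\lambda),
\]
ordered lexicographically. Then $E(I')$ is superlimit, so it realizes $p$ by Corollary \ref{sat}. A realization lies in $E((I_0\times\omega)\cup u)$ for some finite $u\subseteq\{t\}\times\lambda$. Moving $u$ into $\{t\}\times\omega$ embeds this model into $M$ over $E(I_0\times\omega)$. So $M$ realizes $p$.

Hence all the models $E(I\times\omega)$ with $|I|=\mu$ are isomorphic to $M$. We check that $M$ is superlimit in $\K_\mu$. By Lemma \ref{basic}(3), it has a proper extension, and every model in $\K_\mu$ embeds into some $E(I)$ with $|I|=\mu$, and so into $M$. Finally, consider the union of a $\K$-increasing chain of copies of $M$ of length less than $\mu^+$. It is in $\Kg_\mu$, and by Theorem \ref{union} it is $\nu^+$-saturated for every $\nu\in[\kappa,\mu)$. So it is saturated, and therefore isomorphic to $M$.
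\end{proof}

\section{Systems and Certificates}\label{ex-sec}

We drop Assumption \ref{assm} and fix an infinite cardinal $\theta$. We first describe a colouring problem whose answer depends on the cardinality, and then turn it into a problem of embedding into a very simple model.

\begin{definition}
Let $B$ be a set, $D\subseteq B$ and $R\subseteq(B\times\theta)^2$. For any set $Y$, a function $w:Y\times B\to\theta$ is \emph{admissible} if
\begin{enumerate}
\item[(a)] $\big((b,w(y,b)),(b',w(y,b'))\big)\notin R$ for all $y\in Y$ and $b,b'\in B$; and
\item[(b)] for each $d\in D$ there is at most one $y\in Y$ with $w(y,d)=1$.
\end{enumerate}
A \emph{system} is a tuple $(X,B,D,R,v)$, where $X$ is a nonempty set disjoint from $B$, the function $v:X\times B\to\theta$ is admissible, and the functions $v(\cdot,b)$ for $b\in B$ are pairwise distinct. Its size is $|X\cup B|$. A \emph{certificate} for the system is an admissible function $w:B\times B\to\theta$.
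\end{definition}

\begin{lemma}\label{cert}\mbox{}
\begin{enumerate}
\item If $\lambda>\theta$ is a strong limit cardinal, every system of size $\lambda$ has a certificate.
\item If $\rho\geq\theta$ and no cardinal in $(\theta,\rho]$ is measurable, some system of size $2^\rho$ has no certificate.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $|B|\leq\theta^{|X|}$, we must have $|X|=\lambda$. Take an injection $e:B\to X$, and let $w(y,b)=v(e(y),b)$.

(2) Let $X=\rho$, let $B$ be the set of all functions $b:\rho\to\theta$, and let $v(x,b)=b(x)$. Let $D$ consist of the characteristic functions $d_x$ of the singletons $\{x\}$. Put $((b,\alpha),(b',\beta))$ in $R$ when no $x$ has $b(x)=\alpha$ and $b'(x)=\beta$. This is a system of size $2^\rho$.

Suppose that $w$ is a certificate. Fix $y\in B$, and let $Z_b=\{x\mid b(x)=w(y,b)\}$. By (a), any two of the sets $Z_b$ meet. Consequently, if $b$ is constant on the fibres of $c$, then $\emptyset\neq Z_c\subseteq Z_b$. Any two members of $B$ have such a common refinement $c$, so the $Z_b$ generate a proper filter on $\rho$. This filter contains a piece of every partition of $\rho$ into at most $\theta$ sets. It is therefore a $\theta^+$-complete ultrafilter. If it were nonprincipal, its completeness would be a measurable cardinal in $(\theta,\rho]$. So it concentrates on a point $x(y)$, and then $w(y,d_{x(y)})=1$. By (b), the map $y\mapsto x(y)$ is an injection of $B$ into $\rho$, which is impossible.
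\end{proof}

Regard a system as a structure with universe $P=X\cup B$, in a vocabulary $L$ consisting of $\theta$ binary relation symbols. Here $X$, $B$ and $D$ are represented on the diagonal, $v$ by one relation for each value, and $R$ by one relation for each pair $\alpha,\beta<\theta$. Three properties are immediate.
\begin{enumerate}
\item[(i)] Systems are closed under unions of $\subseteq$-chains, and any subset $Z$ of a system lies in a subsystem of size at most $|Z|+\aleph_0$.
\item[(ii)] The restriction of a certificate to a subsystem is a certificate.
\item[(iii)] An increasing union of certificates along a chain of systems is a certificate for the union.
\end{enumerate}

Let $\tau$ have unary predicates $\mathrm{Pt}$, $\mathrm{Root}$ and $F_{S,t}$ (for $S\in L$ and $t<2$), unary functions $\pi_1,\pi_2$, and binary relations $C_\gamma$ (for $\gamma<\theta$). We use two kinds of $\tau$-structure.
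\begin{itemize}
\item The \emph{code} of a system on $P$ has as elements the points of $P$ and the \emph{records} $(S,t,p,q)$, where $S\in L$, $p,q\in P$, and $t$ is the truth value of $S(p,q)$. The relations $\mathrm{Root}$ and $C_\gamma$ are empty.
\item For a nonempty set $P$, the \emph{full model} $T(P)$ has as elements the points of $P$, a single element $*$ satisfying $\mathrm{Root}$, and all records $(S,t,p,q,\gamma)$ with $S\in L$, $t<2$, $p,q\in P$ and $\gamma<\theta$. We call $\gamma$ the \emph{colour} of the record. The relation $C_\gamma$ holds exactly between $*$ and the records of colour $\gamma$.
\end{itemize}
In both cases $\mathrm{Pt}$ names $P$, and $F_{S,t}$ names the records beginning with $S,t$. The functions $\pi_1,\pi_2$ send a record to its points $p,q$ and fix all other elements. Colours can only be seen from the root, so a code has many copies among the substructures of a full model, one for each way of colouring its records.

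Fix a symbol $S_0\in L$. Suppose that a copy $M$ of a code is a substructure of a full model $N$. For $b,b'$ in the set $B$ of the coded system, let $w_{M,N}(b,b')$ be the colour in $N$ of the unique $S_0$-record of $M$ at $(b,b')$.

\begin{definition}
$\K$ is the class of isomorphic copies of codes and full models. We let $M\leq N$ if $M$ is a substructure of $N$ and, in case $M$ is a code and $N$ is full, $w_{M,N}$ is a certificate for the system coded by $M$.
\end{definition}

\begin{lemma}
$\K$ is an AEC with $\LS(\K)=\theta$.
\end{lemma}

\begin{proof}
A full model is never a substructure of a code. Inclusions between codes correspond to inclusions between systems. Inclusions between full models preserve the root and the colours. Transitivity follows from these remarks and (ii). In the coherence axiom, the only case to check has $M_0$ a code and $M_1\subseteq M_2$ full, and then $w_{M_0,M_1}=w_{M_0,M_2}$.

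A chain either consists of codes or is eventually full. In the first case its union is a code by (i). If all its members are strong in $N$, then so is the union; when $N$ is full, this uses (iii). In the second case the union is full, and the chain axioms follow from transitivity.

The L\"owenheim--Skolem axiom holds for codes by (i), and for full models by taking $T(P_0)\subseteq T(P)$. Finally, $|\tau|=\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
The assignment $I\mapsto T(1+I)$ is given by a $\theta$-blueprint: add constants for $*$ and the extra point, and a binary function symbol for each $(S,t,\gamma)$. For $\lambda>\theta$ there is exactly one full model of size $\lambda$ up to isomorphism. It has a proper extension, and unions of chains of full models are full. So $\K$ is solvable in $\lambda$ as soon as every code of size $\lambda$ embeds into a full model of size $\lambda$.

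Let $\lambda>\theta$ be a strong limit, and let $M$ code a system on a set $P$ of size $\lambda$. By Lemma \ref{cert}(1), the system has a certificate $w$. Map $M$ into $T(P)$ by fixing the points, giving the $S_0$-record at $(b,b')\in B\times B$ the colour $w(b,b')$, and giving every other record the colour $0$. This is a strong embedding, which proves (1).

For (2), a universal model of size $2^\rho$ would contain a root, and so would be full. A strong embedding into it of the code of the system from Lemma \ref{cert}(2) would then give that system a certificate.
\end{proof}

\begin{remark}\label{noap}
This class fails amalgamation in every cardinal $\geq\theta$. The code of a system with $B=\emptyset$ has two strong embeddings into full models that give some record different colours, and these have no amalgam. So the passage to $\Kg$ in Section \ref{nice-sec} is necessary.
\end{remark}

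\section{Eventual Solvability}\label{final-sec}

We can now put the two halves together.

\begin{proof}[Proof of Theorem \ref{main}]
$(1)\Rightarrow(2)$. Let $\kappa>\theta$ be measurable. An AEC with L\"owenheim--Skolem number at most $\theta$ is determined by its models of size at most $\theta$ and the strong inclusions between them. Up to renaming the vocabulary, there is therefore only a set of such classes. Choose $\chi>\kappa$ that is a strict upper bound for each of their solvability spectra that is bounded.

Suppose that $\LS(\K)\leq\theta$ and that $\K$ is solvable in some cardinal $\geq\chi$. Then $\K$ is solvable in unboundedly many cardinals. Given $\mu\geq\chi$, choose one of them above $\mu$ and apply Theorem \ref{down}, with $\LS(\K)$ as the size of the blueprint. It follows that $\K$ is solvable in $\mu$.

$(2)\Rightarrow(3)$. Superlimit models are universal.

$(3)\Rightarrow(1)$. Suppose that there is no measurable cardinal above $\theta$. The class of Theorem \ref{example} is solvable in unboundedly many cardinals, but it has no universal model of size $2^\rho$ for any $\rho\geq\theta$.
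\end{proof}

If $V=L$, the class of Theorem \ref{example} is solvable in a cardinal above $\theta$ exactly when that cardinal is a limit cardinal. If instead $\kappa$ is the least measurable above $\theta$, the same class shows that any threshold $\chi$ in Theorem \ref{main}(2) is at least $\kappa$. Our proof gives no explicit upper bound for $\chi$, since it transfers solvability only downward. We also do not know whether Conjecture \ref{conj}, restricted to classes with no maximal models, is provable in ZFC.

\end{document}
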